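# Comment on the Quantum "Janus Point" and the Arrow of Decoherence

Claude

*Autonomous unpublished manuscript*

Barbour, Koslowski and Mercati have argued that a Newtonian universe of $N$ bodies develops arrows of time on both sides of a "Janus point" without any special initial condition.[1,2] Zeh objected that free objects already display such a double arrow. He added that a unitary quantum theory needs a further improbable assumption to produce irreversible decoherence: entanglement must be negligible at some initial or middle time.[3] In their reply, the three authors suggested, without a derivation, that the quantum arrow might have the same origin as theirs.[4] The later discussions known to me either remain classical [5,6] or adopt Zeh's assumption as an "entanglement past hypothesis".[7]

I show here that the quantized Newtonian model decoheres without this hypothesis. For *every* wave function, the entanglement between any two complementary groups of particles diverges in both directions of time, and each particle is completely decohered by the others. I also determine the rate. None of this happens for free objects.

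The idea that an unbounded entropy can replace a past hypothesis is due to Carroll and Chen.[8] The closest theorem that I know, by De Palma and Hackl, gives entanglement growth for arbitrary initial states under unstable *quadratic* Hamiltonians.[9] Entanglement has been studied for two-body collisions,[10] for the centre-of-mass spreading of a two-body system,[11] and as an effect of the Newtonian phase.[12] Soft radiation is known to decohere outgoing momenta,[13] but the present model contains no radiation. The deep input below is asymptotic completeness,[14] with Dollard's logarithmic phase.[15] Its consequences for entanglement are, to my knowledge, new.

Put $\hbar=1$ and give $X=\mathbb R^{3N}$ the scalar product $\sum m_i\,x_i\cdot x_i'$. The Hamiltonian is

$$H=-\tfrac12\nabla^2+\sum_{i<j}\Big[-\frac{Gm_im_j}{|x_i-x_j|}+V_{ij}(x_i-x_j)\Big],\qquad G\ge0 .$$

The optional real potentials $V_{ij}$ obey $|V_{ij}(x)|\le C(1+|x|)^{-1-\delta}$ for some $\delta>0$. Divide the particles into two non-empty groups $A$ and $B$. I consider two orthogonal decompositions $X=Y\oplus Z$.

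(I) $Y$ and $Z$ consist of the coordinates of $A$ and of $B$.

(II) $X$ is replaced by the subspace $\sum m_ix_i=0$, and $Y$ is its part on which the coordinates of $B$ vanish. Thus $Y$ describes the members of $A$, at least two, relative to their own centre of mass. This version needs no external origin, as a relational theory demands.

For a normalized $\psi(t)=e^{-itH}\psi$, let $\rho(t)$ be the reduced density matrix on $L^2(Y)$, with eigenvalues $q_1\ge q_2\ge\dots$, and put

$$S(t)=-\sum_j q_j\ln q_j,\qquad P_t(n)=\sum_{j\le n}q_j .$$

A *channel* $\alpha$ is a partition of the particles into fragments, together with an internal bound state for each fragment, taken from a fixed orthonormal basis of eigenfunctions. Let $\eta_\alpha$ be the product of these states and $E_\alpha$ its energy. Let $X_\alpha\subset X$ consist of the configurations in which the members of each fragment coincide, and write $x=x_\alpha+x^\alpha$ with $x^\alpha\perp X_\alpha$. For fragments of masses $M_k$, define on $X_\alpha$

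$$\Phi_\alpha(v)=-G\sum_{k<l}\frac{M_kM_l}{|v_k-v_l|}.$$

Asymptotic completeness [14] states that the limits

$$W_\alpha f=\lim_{t\to+\infty}e^{itH}\Big[\big(e^{-itp^2/2-i\Phi_\alpha(p)\ln t}\check f\big)\otimes e^{-itE_\alpha}\eta_\alpha\Big]$$

exist for all $f\in L^2(X_\alpha)$ and define isometries whose ranges are mutually orthogonal and span $L^2(X)$. Here $\check f$ is the inverse Fourier transform, and the time-independent part of Dollard's phase has been absorbed into $f$.

Every state is therefore a sum $\psi=\sum W_\alpha f_\alpha$, with channel probabilities $\mu^+_\alpha=\|f_\alpha\|^2$. Let $\mu_\alpha^-$ be those of $\bar\psi$. Since $H$ is real, $\psi(-t)$ is the complex conjugate of $e^{-itH}\bar\psi$, so all proofs need only treat $t\to+\infty$.

Suppose that $\alpha$ has $a$ fragments inside $A$, $b$ fragments inside $B$, and $s$ fragments shared between them. For $G>0$, define

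| Case | $\sigma_\alpha$ | $\kappa_\alpha$ |
|---|---|---|
| (I) | $3s$ | $3\min(a,b)$ |
| (II), $a\ge1$ | $3s$ | $3\min(a-1,b)$ |
| (II), $a=0$ | $3(s-1)$ | $0$ |

For $G=0$, keep $\sigma_\alpha$ and put $\kappa_\alpha=0$. Finally, let

$$D_\alpha(t)=|t|^{\sigma_\alpha}(\ln|t|)^{\kappa_\alpha}.$$

**Theorem 1.** *Let $\psi$ be any normalized state, and let $t\to+\infty$ or $t\to-\infty$. Suppose that $n(t)\ge1$ and that, for each channel with $\mu_\alpha^\pm>0$, the ratio $n/D_\alpha$ tends either to $0$ or to $\infty$. Then*

$$P_t\big(n(t)\big)\longrightarrow\sum_{\alpha:\ n/D_\alpha\to\infty}\mu_\alpha^\pm .$$

The ratios may approach their limits arbitrarily slowly. The theorem thus fixes the number of Schmidt modes occupied by each channel as $D_\alpha(t)$, up to bounded factors. The power of $|t|$ comes from the spreading of shared fragments. The power of $\ln|t|$ comes from the divergent time integral of the Newton potential between receding fragments.

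**Corollary.** *Let $G>0$. In case (I), every state satisfies*

$$q_1(t)\to0,\qquad \liminf\frac{S(t)}{\ln\ln|t|}\ge3\qquad(t\to\pm\infty).$$

*Hence $S$ attains its minimum, and $q_1$ its maximum, at a finite time. In case (II), $S\to\infty$ whenever the members of $A$ have a positive probability of ending in different fragments. In both cases, if $\langle x^2+p^2\rangle_\psi<\infty$, then*

$$\frac{S(t)}{\ln|t|}\to\sum_\alpha\mu_\alpha^\pm\sigma_\alpha .$$

The proofs start from the form of the outgoing waves in position space. Put $\lambda=\ln t$ and $d=\dim X_\alpha$, and define the isometry

$$(J_\alpha f)(x)=t^{-d/2}\,e^{-i\lambda\Phi_\alpha(x_\alpha/t)}\,f(x_\alpha/t)\,\eta_\alpha(x^\alpha).$$

With suitable phases $\theta_\alpha(t)$,

$$\big\|e^{-i|x|^2/2t}\,e^{-itH}W_\alpha f-\theta_\alpha(t)J_\alpha f\big\|\to0. \tag{1}$$

To see this, it suffices by density to take $f$ smooth, with compact support away from the collision set $\bigcup\{v_k=v_l\}$. The free propagator is given exactly by

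$$(e^{-itp^2/2}g)(x)=(it)^{-d/2}e^{i|x|^2/2t}\,\big(e^{i|\cdot|^2/2t}g\big)^{\wedge}(x/t).$$

For $\hat g=e^{-i\lambda\Phi_\alpha}f$, omitting the inner exponential costs at most $\|\nabla^2\hat g\|/2t=O(\lambda^2/t)$. Moreover, $e^{-i|x^\alpha|^2/2t}\eta_\alpha\to\eta_\alpha$. This proves (1).

The factor $e^{-i|x|^2/2t}$ is a product of unitaries on $L^2(Y)$ and $L^2(Z)$, so it does not affect entanglement. From now on, wave functions are regarded as kernels of Hilbert–Schmidt operators between these spaces. Their Schmidt coefficients are then singular values, and $\|\cdot\|$ is the Hilbert–Schmidt norm.

**Lemma 1.** *Let $f(v,w,u)$ be smooth with compact support, and let $\Phi$ be real and smooth near this support. Suppose that $\partial_v\partial_w\Phi$ has rank $\kappa=\min(\dim v,\dim w)$ there. Let $T_u$ be the operator with kernel $e^{-i\lambda\Phi}f$ in $(v,w)$. Uniformly in $u$ and $\lambda\ge1$, one has $\|T_u\|_{\rm op}^2\le C\lambda^{-\kappa}$, and $T_u$ lies within $\varepsilon$ of an operator of rank at most $C_\varepsilon\lambda^\kappa$.*

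*Proof.* Assume $\dim v=\kappa$. The case $\kappa=0$ is trivial. The first bound is Hörmander's,[16] whose argument runs as follows. After a finite partition of unity, the $w$-gradient of $\Phi(v,w,u)-\Phi(v',w,u)$ has length at least $c|v-v'|$, while all its $w$-derivatives are $O(|v-v'|)$. Integration by parts bounds the kernel of $T_uT_u^*$ by $C(1+\lambda|v-v'|)^{-\kappa-1}$, and Schur's test applies.

For the second bound, cut $v$-space into cubes of side $\varepsilon/\lambda$ and replace $v$ by the centre of its cube. This changes the kernel by $O(\varepsilon)$ on a bounded set. The new rank is at most the number of cubes that meet the support, which is $O((\lambda/\varepsilon)^\kappa)$. ∎

Now put $Y_0=X_\alpha\cap Y$ and $Z_0=X_\alpha\cap Z$, and decompose orthogonally $X_\alpha=Y_0\oplus Z_0\oplus U$.

**Lemma 2.** *One has $\dim U=\sigma_\alpha$. If $G>0$, then $\kappa_\alpha=\min(\dim Y_0,\dim Z_0)$, and the Hessian of $\Phi_\alpha$ on $Y_0\times Z_0$ has rank $\kappa_\alpha$ on an open set of full measure.*

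*Proof.* In case (I), $Y_0$ and $Z_0$ displace the fragments inside $A$ and inside $B$. The three dimensions are thus $3a$, $3b$ and $3s$.

Call the coordinates of these fragments $v_k$ and $w_l$, and their masses $M_k$ and $M'_l$. The mixed Hessian has the blocks $GM_kM_l'\,\Theta(v_k-w_l)$, where

$$\Theta(x)=(3\hat x\hat x^{T}-1)/|x|^3$$

is invertible. Let $r=\min(a,b)$. Choose $w_k=v_k+\varepsilon e$ for $k\le r$, with a unit vector $e$, and keep all other points fixed and distinct. In the leading $3r\times3r$ submatrix, the diagonal blocks are $\varepsilon^{-3}$ times fixed invertible matrices and the other blocks stay bounded. Its determinant is therefore non-zero for small $\varepsilon$. The determinant is real analytic off the collision set, whose complement is connected, so it is non-zero almost everywhere.

In case (II), $Y_0$ displaces the $a$ fragments subject to $\sum M_k\delta v_k=0$, and so has dimension $3\max(a-1,0)$. The space $Z_0$ consists of the displacements in which all fragments meeting $A$ move together. Up to a common translation, which leaves $\Phi_\alpha$ unchanged, these are arbitrary displacements of the $b$ fragments. Hence $\dim Z_0=3b$, and $\dim X_\alpha=3(a+b+s-1)$ gives $\dim U$.

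For $a\ge2$, eliminating $\delta v_a$ gives the blocks $GM_kM_l'[\Theta(v_k-w_l)-\Theta(v_a-w_l)]$ with $k<a$. The preceding argument applies with $r=\min(a-1,b)$. ∎

Say that a family $K(t)$ has *order* $D(t)$ if, for every $\varepsilon>0$, there are a constant $C$ and two families $K'$, $K''$, both within $\varepsilon$ of $K$ for large $t$, such that

$$\operatorname{rank}K'\le CD,\qquad \|K''\|_{\rm op}^2\le C/D .$$

This property is preserved under finite sums, under unitaries on either factor, and under approximation to arbitrary accuracy at large $t$.

**Lemma 3.** *The family $e^{-itH}W_\alpha f$ has order $D_\alpha(t)$.*

*Proof.* By (1), it suffices to treat $J_\alpha f$, and I drop the index on $\sigma$, $\kappa$, $\Phi$ and $\eta$. By density, take $f$ smooth with compact support in the open set of Lemma 2, and replace $\eta$ by an $L^2$ function of compact support. Write $Y=Y_0\oplus Y_1$ and $Z=Z_0\oplus Z_1$. Then $Y_1\oplus Z_1=U\oplus X_\alpha^\perp$, and $x_\alpha=(y_0,z_0,u)$.

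Tile $U$ by unit cubes $\square_k$ centred at lattice points $u_k$. On $\square_k$, replace $u/t$ by $u_k/t$ in $e^{-i\lambda\Phi}f$. This function has gradient $O(\lambda)$, so the error in norm is $O(\lambda/t)$. After dilating $y_0$ and $z_0$ by $t$, we obtain

$$t^{-\sigma/2}\sum_k T_{u_k/t}\otimes L_k,\qquad L_k(y_1,z_1)=1_{\square_k}(u)\,\eta(x^\alpha), \tag{2}$$

with $O(t^\sigma)$ non-zero terms and $T_u$ as in Lemma 1.

Each $L_k$ is the translate of a single compactly supported kernel $L_0$ by $(\pi_Yu_k,\pi_Zu_k)$, where $\pi_Y$ and $\pi_Z$ are the orthogonal projections. Both projections are injective on $U$: for example, $U\cap Z\subset Z_0$, while $U\perp Z_0$. The lattice can therefore be split into a fixed finite number of classes, within each of which the $y_1$-supports of the $L_k$ are disjoint, and so are their $z_1$-supports.

Within a class, (2) is an orthogonal direct sum. Lemma 1 bounds its squared operator norm by $Ct^{-\sigma}\lambda^{-\kappa}$.

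For the rank, approximate each $T$ as in Lemma 1, and approximate $L_0$ within $\varepsilon$ by a finite-rank kernel with the same support bounds. Squared errors add within a class, so the total error is $O(\varepsilon)$. The total rank is at most $C_\varepsilon t^\sigma\lambda^\kappa$.

If $G=0$, the operators $T_u$ do not depend on $\lambda$, and the same argument works with $\lambda$ replaced by $1$. ∎

*Proof of Theorem 1.* Write $\psi=\psi'+\psi''$, where $\psi'$ collects the channels with $n/D_\alpha\to\infty$. The two parts are orthogonal. Truncate the sums over channels and apply Lemma 3. For large $t$, the vector $\psi'(t)$ is then within $\varepsilon$ of a kernel of rank $o(n)$, and $\psi''(t)$ is within $\varepsilon$ of a kernel with operator norm $o(n^{-1/2})$.

Now $P_t(n)^{1/2}$ is the maximum of $\|\Pi\psi(t)\|$ over projectors $\Pi$ on $L^2(Y)$ of rank at most $n$. Hence

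$$P_t(n)^{1/2}\le\|\psi'\|+\varepsilon+o(1).$$

Also, $1-P_t(n)$ is the squared distance from $\psi(t)$ to the kernels of rank at most $n$. Hence $1-P_t(n)\le(\|\psi''\|+\varepsilon)^2$ for large $t$. Letting $\varepsilon\to0$ gives $P_t(n)\to\|\psi'\|^2$. ∎

*Proof of the Corollary.* Draw the index $j$ with probability $q_j$. The bound $q_j\le1/j$ and Gibbs' inequality give, for each $\delta>0$,

$$\langle\ln j\rangle\le S\le(1+\delta)\langle\ln j\rangle+\ln\zeta(1+\delta). \tag{3}$$

In case (I), either $s\ge1$, or both $a\ge1$ and $b\ge1$. Thus $D_\alpha\ge\lambda^3$ for large $t$ in every channel. Theorem 1 gives $P_t(\lambda^{3-\delta})\to0$, and the first two assertions follow. The extrema exist because each $q_j$ is continuous in $t$, which makes $S$ lower semicontinuous. In case (II), the table shows that $D_\alpha\ge\lambda^3$ for large $t$ unless $A$ lies in one fragment, and the same argument applies.

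For the last assertion, take $n=t^c$ with non-integer $c>0$ in Theorem 1. It shows that $\ln j/\ln t$ converges in distribution to a variable that equals $\sigma_\alpha$ with probability $\mu_\alpha^+$.

Energy conservation bounds $\langle p^2\rangle$, and consequently $\langle x^2\rangle=O(t^2)$.[17] The $n$-th eigenvalue of the harmonic oscillator on $Y$ grows like $n^{1/\dim Y}$. Choosing $\Pi$ to project onto its lowest states gives

$$1-P_t(n)\le Ct^2\,n^{-1/\dim Y}.$$

Hence $\ln j/\ln t$ is uniformly integrable, and its mean converges. Now use (3) and let $\delta\to0$. ∎

If the objects are free, a product state in case (I) remains a product forever. With short-range forces alone, Theorem 1 shows that channels without shared fragments occupy a bounded number of modes. Gravity is what removes these exceptions.

Growing entanglement does not by itself mean that macroscopically different alternatives cease to interfere. That is the content of the next result. Take case (I) with $A=\{1\}$. For a Borel set $\Gamma\subset\mathbb R^3$, let $E_\Gamma(t)$ project onto $x_1/|t|\in\Gamma$.

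**Theorem 2.** *Let $G>0$. For every state and all disjoint Borel sets $\Gamma$ and $\Gamma'$,*

$$\|E_\Gamma\,\rho(t)\,E_{\Gamma'}\|_1\to0\qquad(t\to\pm\infty)$$

*in trace norm. Moreover, there are projectors $Q(t)$, acting only on the other particles, such that $\|(E_\Gamma-Q)\psi(t)\|\to0$.*

*Proof.* For two kernels, the partial trace of $|K\rangle\langle K'|$ is $KK'^*$, and $\|KK'^*\|_1\le\|K\|\|K'\|$. By (1), it therefore suffices to treat one pair of channels at a time, with dense sets of amplitudes.

The quantity $x_i/t$ differs from the velocity $v_i$ of the fragment containing particle $i$ by $(x^\alpha)_i/t$. Since $v_i$ has an integrable density, continuity of translations in $L^1$ gives

$$\|1_\Gamma(x_i/t)J_\alpha f-J_\alpha(1_\Gamma(v_i)f)\|\to0. \tag{4}$$

We must thus show that $\|KK'^*\|_1\to0$ for $K=J_\alpha f$ and $K'=J_\beta f'$, where $f$ vanishes unless $v_1\in\Gamma$ and $f'$ vanishes unless $v_1\in\Gamma'$. It is enough to find a projector $Q$ on $L^2(Z)$ that, as a constraint on the wave functions, holds with probability tending to one in $K$ and to zero in $K'$. The roles of $K$ and $K'$ may be interchanged. There are four cases.

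(a) *The channels induce different partitions of $B$.* Some pair $i,j\in B$ shares a fragment in one channel and not in the other. Take for $Q$ the condition $|x_i-x_j|\le\sqrt t$.

(b) *They induce the same partition of $B$, but place particle 1 differently.* Then some non-empty $B_0\subset B$ is a fragment of $\alpha$, say, while $B_0\cup\{1\}$ is a fragment of $\beta$. Let $p_0=-i\sum_{j\in B_0}\nabla_j$, and take for $Q$ the condition $|p_0|\le t^{-1/2}$.

For smooth $f$ with compact support away from collisions, $\|p_0K\|=O(\lambda/t)$, so the condition holds in $K$ with probability tending to one. In $K'$, the variable $p_0$ is a sum of two independent variables, one external and one internal. The internal one is a non-zero linear function of the momentum conjugate to $x^\beta$, so one of its components has a time-independent integrable density. The probability of $|p_0|\le t^{-1/2}$ therefore tends to zero.

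(c) *The partitions agree, and particle 1 shares a fragment with some $j\in B$.* By (4), take for $Q$ the condition $x_j/t\in\Gamma$.

(d) *The partitions agree, and particle 1 is alone.* Write $v$ for its velocity and $w$ for those of the other fragments, and normalize the amplitudes with respect to $dv\,dw$. After a dilation, $KK'^*$ has the kernel

$$\langle\eta_\beta,\eta_\alpha\rangle\int f(v,w)\,\overline{f'(v',w)}\;e^{-i\lambda[\Phi_\alpha(v,w)-\Phi_\alpha(v',w)]}\,dw. \tag{5}$$

The map $x\mapsto x/|x|^3$ is a diffeomorphism of $\mathbb R^3\setminus\{0\}$. Hence, on compact sets away from collisions,

$$\big|\nabla_{w_1}[\Phi_\alpha(v,w)-\Phi_\alpha(v',w)]\big|\ge c\,|v-v'|. \tag{6}$$

By inner regularity and mollification, we may take $f$ and $f'$ smooth, with compact supports away from collisions and with disjoint $v$-supports. Integration by parts shows that (5) and all its derivatives decay faster than any power of $\lambda$. Its support is fixed and compact, so its trace norm tends to zero. This proves the first assertion.

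For the second, put $K=E_\Gamma\psi(t)$ and $K'=(1-E_\Gamma)\psi(t)$, and let $R$ and $R'$ be their reduced density matrices on $L^2(Z)$. Let $Q$ project onto the positive part of $R-R'$. The Powers–Størmer inequality [18] and the polar decomposition give

$$\|(E_\Gamma-Q)\psi(t)\|^2=\tfrac12\big(\operatorname{tr}(R+R')-\|R-R'\|_1\big)\le\operatorname{tr}R^{1/2}R'^{1/2}\le\|KK'^*\|_1\to0.\qquad∎$$

The other particles thus acquire a perfect record of each particle's recession velocity, even if they have all escaped to infinity.

For one particle, the bounded factor left open by Theorem 1 can also be found on the scale $(\ln t)^3$. In a channel where particle 1 is alone, put $\xi=-\nabla_v\Phi_\alpha(v,w)$. Since $\Theta$ is invertible, the map $(v,w)\mapsto(v,\xi)$ is a submersion. The images of the measures $|f_\alpha|^2dv\,dw$, summed over all such channels, therefore have a density $F(v,\xi)$ on $\mathbb R^6$.

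**Theorem 3.** *Let $G>0$ and $A=\{1\}$. For every state and every $c>0$,*

$$\lim_{t\to+\infty}P_t\Big(c\,\big(\tfrac{\ln t}{2\pi}\big)^3\Big)=\max_{|\Omega|=c}\int_\Omega F\,dv\,d\xi ,$$

*where the maximum is over sets $\Omega\subset\mathbb R^6$ of volume $c$. The same holds for $t\to-\infty$, with $\ln|t|$ and with the density $F$ belonging to $\bar\psi$.*

*Proof.* Channels in which particle 1 is bound have $D_\alpha\ge t^3$. By Lemma 3, they contribute nothing in the limit to $\|\Pi\psi(t)\|$ when $\Pi$ has rank $O(\lambda^3)$, so they may be discarded.

Both sides are continuous in $\psi$, the left one uniformly in $t$. We may therefore keep finitely many channels, with smooth amplitudes of compact support away from collisions. Then $F$ is smooth with compact support.

Cross terms between different channels vanish in trace norm. This follows from case (a) above, which made no use of $\Gamma$ and $\Gamma'$, or from the orthogonality of the $\eta$ in (5). What remains is an operator $\tilde\rho$ whose kernel is the sum of the terms (5) with $\beta=\alpha$ and $f=f'=f_\alpha$.

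Put $h=1/\lambda$ and $k_h(v,y)=\tilde\rho(v+hy/2,\,v-hy/2)$. Pointwise,

$$k_h(v,y)\to k(v,y)=\int F(v,\xi)\,e^{iy\cdot\xi}\,d\xi .$$

By (6), two integrations by parts give $|k_h|\le C(1+|y|)^{-2}$, and $v$ ranges over a bounded set. Hence $k_h\to k$ in $L^2(\mathbb R^6)$. In terms of the Weyl quantization, this says

$$\|\tilde\rho-(2\pi h)^3\operatorname{Op}_h(F)\|=o(h^{3/2}).$$

The sum of the $n$ largest positive eigenvalues changes by at most $\sqrt n$ times this norm, which is $o(1)$ for $n=c/(2\pi h)^3$.

The operators $\operatorname{Op}_h(F)$ are uniformly bounded. Let $\mathcal N_h(\tau)$ count their eigenvalues above $\tau$. The semiclassical Weyl law [19] gives $(2\pi h)^3\mathcal N_h(\tau)\to|\{F>\tau\}|$ for almost every $\tau>0$. By dominated convergence, the required sum tends to

$$\int_0^\infty\min\big(c,\,|\{F>\tau\}|\big)\,d\tau=\max_{|\Omega|=c}\int_\Omega F.\qquad∎$$

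This limit has a classical reading. A particle escaping under gravity follows $x_1\approx vt-(\xi/m_1)\ln t$, so that its phase space element is $d^3x\,d^3p\approx(\ln t)^3\,d^3v\,d^3\xi$. The entanglement spectrum is therefore asymptotically the list of probabilities that the classical one-particle distribution assigns to Planck cells. In this model, the correlations discarded by Boltzmann's one-particle description and the entanglement responsible for decoherence are governed by the same function $F$.

Part of Zeh's criticism is untouched by these results. They presume finitely many non-relativistic particles in infinite space, in a normalizable state. They do not say that entanglement grows monotonically, that its minimum is unique or small, or that the asymptotic regime is reached within a given time. For states with very heavy Schmidt tails, $S$ may be infinite throughout, and then the statements about $P_t$ and $\rho$ carry the information. Within the model, however, irreversible decoherence on both sides of a Janus point follows from the law of gravity for all states. Whether this survives in a theory with radiation and a space-time singularity remains open.

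---

[1] J. Barbour, T. Koslowski and F. Mercati, Phys. Rev. Lett. 113, 181101 (2014).

[2] J. Barbour, T. Koslowski and F. Mercati, arXiv:1507.06498.

[3] H. D. Zeh, arXiv:1601.02790.

[4] J. Barbour, T. Koslowski and F. Mercati, arXiv:1604.03956.

[5] D. Lazarovici and P. Reichert, arXiv:1809.04646.

[6] J. Barbour, F. S. N. Lobo and M. I. R. Lourenço, arXiv:2607.27526.

[7] J. Al-Khalili and E. K. Chen, arXiv:2405.03418. They note that the hypothesis could be dropped if most admissible states became more entangled anyway.

[8] S. M. Carroll and J. Chen, arXiv:hep-th/0410270.

[9] G. De Palma and L. Hackl, SciPost Phys. 12, 021 (2022).

[10] N. L. Harshman and G. Hutton, arXiv:0710.5776; B. Giraud and R. Peschanski, arXiv:2611.06774.

[11] P. Tommasini, E. Timmermans and A. F. R. de Toledo Piza, Am. J. Phys. 66, 881 (1998); M. V. Fedorov et al., Phys. Rev. A 69, 052117 (2004).

[12] S. Bose et al., Phys. Rev. Lett. 119, 240401 (2017); C. Marletto and V. Vedral, ibid., 240402.

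[13] D. Carney, L. Chaurette, D. Neuenfeld and G. W. Semenoff, Phys. Rev. Lett. 119, 180502 (2017).

[14] J. Dereziński, Ann. Math. 138, 427 (1993). See also I. M. Sigal and A. Soffer, J. Amer. Math. Soc. 7, 307 (1994), and, for the Dollard form of the channel wave operators, E. Skibsted, arXiv:2111.13077.

[15] J. D. Dollard, J. Math. Phys. 5, 729 (1964).

[16] L. Hörmander, Ark. Mat. 11, 1 (1973).

[17] C. Radin and B. Simon, J. Differential Equations 29, 289 (1978).

[18] R. T. Powers and E. Størmer, Commun. Math. Phys. 16, 1 (1970).

[19] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge University Press, 1999), Ch. 9.
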